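\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Hom}{\operatorname{\sf Hom}}
\newcommand{\Rep}{\operatorname{\sf Rep}}
\newcommand{\Spec}{\operatorname{\sf Spec}}
\newcommand{\tr}{\operatorname{\sf tr}}
\newcommand{\Fr}{\mathsf{Fr}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
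\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Affine Hecke algebras]{Simple modules for affine Hecke algebras with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the Hecke algebra of an affine Weyl group, with arbitrary
non-zero parameters, over an algebraically closed field of any
characteristic. We prove that the Grothendieck group of finite
dimensional $H$-modules, taken modulo deformation, is rationally the
inverse limit of the Grothendieck groups of the finite parabolic
subalgebras. Roots of unity, unequal parameters and bad primes are all
allowed.

From this we obtain a closed formula, in terms of finite Hecke
algebras, for the number of absolutely simple $H$-modules over a
finite field of order $Q$. The number is a polynomial in $Q$. It is
the point count of the extended quotient whenever the finite parabolic
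subalgebras are semisimple. For equal parameters in good
characteristic, it depends only on the quantum order of the parameter.
\end{abstract}

\keywords{Affine Hecke algebra, affine nilCoxeter algebra, simple module, cocentre, extended quotient}
\subjclass[2020]{20C08 (primary), 16R20, 20F55, 22E50 (secondary)}
\maketitle

\section{Introduction}

The simple modules for affine Hecke algebras are the subject
of~\cite{AM,CH,Ka,KL,So,VV,Vi,Xi}, among many other papers. Such an
algebra $H$ is presented like the group algebra of an affine Weyl
group $W$, but with $s^2=1$ replaced by
$(T_s-v_s)(T_s+v_s^{-1})=0$. Passing to the graded algebra of the
length filtration turns this relation into $T_s^2=0$, and gives the
affine nilCoxeter algebra. Benson and Lim~\cite{BL} investigated the
simple modules for that algebra in type $\tilde A_{n-1}$, using a
large commutative subalgebra, its weights, and the centre. Here we
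take up the same question for $H$ itself, in all types, over any
field, and for any non-zero parameters $v_s$. We show that the answer
is controlled by the finite dimensional subalgebras $H_K$ attached to
the finite standard parabolic subgroups $W_K$.

Throughout, $W=X\rtimes W_0$ comes from a root datum for which
$X/\bZ\Phi$ is torsion free. This includes all affine Coxeter groups,
where $X=\bZ\Phi$, and the extended affine Weyl group of $GL_n$. A
\emph{compatible system} consists of a virtual $H_K$-module for each
$K$, consistent with restriction and with conjugation by elements of
length zero. We write $i_I$ for induction from a Levi subalgebra $H^I$,
and $\sigma_\chi$ for the twist of an $H^I$-module $\sigma$ by a point
$\chi$ of the torus $\Hom(X/\bZ I,k^\times)$. The rational
Grothendieck group of $H$, modulo the modules induced from proper Levi
subalgebras, is denoted $\bar R(H)$. We define $\bar R(H_K)$ in the
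same way, using proper parabolic subalgebras. Our main result is the
following.

\begin{theorem}\label{th:main}
Let $H$ be an affine Hecke algebra over an algebraically closed field
$k$, with arbitrary non-zero parameters.
\begin{enumerate}
\item Every compatible system has a non-zero multiple that is the
restriction of a virtual finite dimensional $H$-module.
\item A virtual $H$-module restricts to zero on every $H_K$ if and
only if it has a non-zero multiple in the subgroup generated by the
differences $[i_I\sigma_\chi]-[i_I\sigma]$.
\item If $X=\bZ\Phi$ then $\dim\bar R(H)=\sum_K\dim\bar R(H_K)$, where
$K$ runs over the maximal subsets with $W_K$ finite.
\end{enumerate}
In characteristic $p>0$, the multiples in {\rm(1)} and {\rm(2)} may be
taken prime to $p$.
\end{theorem}

Parts (1) and (2) come from Theorem~\ref{th:DL} and
Proposition~\ref{pr:families}, and part (3) from
Proposition~\ref{pr:elliptic}.

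These statements are strong enough to count the simple modules. A
\emph{flat} is a non-empty intersection $A$ of reflecting hyperplanes
of $W$, the whole space included. It has a finite Hecke algebra $H_A$,
isomorphic to some $H_K$, a space of directions $V_A$, and a
stabiliser $N(A)\le W$.

\begin{theorem}\label{th:count}
Suppose that the parameters $v_s$ lie in the finite field $\bF_Q$, and
that this is a splitting field for all the $H_K$. Then the number of
isomorphism classes of absolutely simple $H$-modules over $\bF_Q$ is
\[ P_H(Q)=\sum_A\sum_{j\ge0}(-1)^j
\dim\bigl(\bar R(H_A)\otimes\Lambda^jV_A\bigr)^{N(A)}\,Q^{\dim A-j}, \]
where $A$ runs over representatives of the $W$-orbits of flats.
\end{theorem}

\begin{corollary}\label{co:main}
Keep the hypotheses of Theorem~\ref{th:count}.
\begin{enumerate}
\item If all the $H_K$ are semisimple, then $P_H$ is the polynomial
that counts points on the extended quotient of $\Hom(X,k^\times)$ by
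$W_0$.
\item Suppose that every $v_s^2$ equals $q$, and that the
characteristic is good for $\Phi$. Then $P_H$ depends only on the root
datum and on the least $e\ge2$ with $1+q+\dots+q^{e-1}=0$.
\end{enumerate}
\end{corollary}

Part (1) is a numerical form of the conjecture of Aubert, Baum and
Plymen~\cite{ABP}, here in prime characteristic and with unequal
parameters. Part (2) is an affine analogue of a theorem of Geck and
Rouquier~\cite{GR}. Both are proved in Section~\ref{se:modules}.
\bigskip

For equal complex parameters other than roots of unity, the simple
modules were classified by Kazhdan and Lusztig~\cite{KL}. Xi~\cite{Xi}
extended this to parameters at which the Poincar\'e polynomial of
$W_0$ is non-zero. Solleveld~\cite{So} treated positive real unequal
parameters. Much more is known in type $A$~\cite{AM,Vi}, and for many
parameters in types $B$ and $C$~\cite{Ka,VV}. The degenerate relation
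$T_s^2=-T_s$ is covered by Abe~\cite{Ab}.

The closest earlier work is that of Ciubotaru and He~\cite{CH}. For
generic complex parameters, they prove that the quotient by the
differences in Theorem~\ref{th:main}\,(2) is dual to the part of the
cocentre $H/[H,H]$ spanned by elements of finite order. That duality
can fail once the $H_K$ are not semisimple, and Theorem~\ref{th:main}
says what replaces it. We use their basis of the cocentre, and
Proposition~\ref{pr:rigid} adapts their way of isolating this part.
The main new ingredient is Theorem~\ref{th:PW}, a trace Paley--Wiener
theorem for deformation invariant functions. It holds for every
algebra that is finite over an affine centre in characteristic $p$.
Its use of $p$th powers descends from Brauer's count of the modular
simple modules of a finite group.

Our results determine Grothendieck groups and numbers of simple
modules. They do not give the dimensions of the individual modules.
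\bigskip

The paper is arranged as follows. Sections~\ref{se:W} and~\ref{se:H}
deal with the group $W$ and the algebra $H$. In Section~\ref{se:C} we
use weights for the Bernstein subalgebra to describe all families of
modules. Section~\ref{se:traces} contains the general results on
traces, and Section~\ref{se:cocentre} treats the cocentre. The
theorems above are proved in Section~\ref{se:modules}, and the last
two sections work out examples.

\section{The affine Weyl group $W$}\label{se:W}

Fix a reduced root datum $(X,\Phi,Y,\Phi^\vee)$ with basis $\Delta$
and Weyl group $W_0$, such that $X/\bZ\Phi$ is torsion free. The group
$W=X\rtimes W_0$ acts on $E=X\otimes\bR$ and permutes the hyperplanes
$\langle x,\alpha^\vee\rangle=m$, for $\alpha\in\Phi$ and $m\in\bZ$.
Let $\mfa$ be the dominant alcove with $0$ in its closure, and let $S$
be the set of reflections in its walls. Then
$W=\langle S\rangle\rtimes\Omega$, where the stabiliser $\Omega$ of
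$\mfa$ is isomorphic to $X/\bZ\Phi$. The length $\ell(w)$ is the
number of hyperplanes separating $\mfa$ from $w\mfa$.

The letter $K$ always denotes a subset of $S$ generating a finite
group $W_K$. These subsets index the facets $F_K$ in the closure of
$\mfa$. Every facet in $E$ has the form $gF_K$. The pair $(g,K)$ is
unique up to replacing it by $(gu,K)$ with $u\in W_K$, or by
$(g\tau^{-1},\tau K\tau^{-1})$ with $\tau\in\Omega$.

For a flat $A$, let $W_A$ be the finite group generated by the
reflections fixing $A$ pointwise, and let $V_A\subseteq X\otimes\bQ$
be its space of directions. For $I\subseteq\Delta$ we write $W_{0,I}$
for the parabolic subgroup of $W_0$, $V^I$ for its fixed space in
$X\otimes\bQ$, and $N_I=\{w\in W_0\mid wI=I\}$. Each $V_A$ is
conjugate to some $V^I$. Subsets $I$ and $J$ are \emph{associate} if
$J=wI$ for some $w\in W_0$.

\begin{lemma}\label{le:classes}
\begin{enumerate}
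\item An element of $W_K$ of minimal length in its $W_K$-class has
minimal length in its $W$-class.
\item Consider the pairs $(K,C)$ with $C$ a conjugacy class of $W_K$,
and the equivalence relation generated by enlarging $K$ and by
conjugating by $\Omega$. Two pairs are equivalent if their classes are
conjugate in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $w\in W_K$ and $g\in W$. Choose $u\in W_K$ so that $u\mfa$ and
$g\mfa$ lie in the same chamber for $W_K$. Then $\ell(g^{-1}wg)$
counts the hyperplanes between $g\mfa$ and $wg\mfa$. Exactly
$\ell(u^{-1}wu)$ of these belong to $W_K$.

(2) The fixed set of $w\in W_K$ is a flat, so it is a connected union
of facets. A facet $gF_{K'}$ in it determines the pair consisting of
$K'$ and the class of $g^{-1}wg$, up to equivalence. Two facets, one
in the closure of the other, can be moved together into the closure of
$\mfa$, so they determine equivalent pairs. By connectedness, all the
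pairs obtained from $w$ are equivalent.
\end{proof}

An element $x\in W$ is \emph{straight} if $\ell(x^m)=m\ell(x)$ for all
$m>0$.

\begin{theorem}[He and Nie]\label{th:HN}
Any element of $W$ can be conjugated, by a sequence of elements of $S$
with the length never increasing, to an element $ux$ of the following
form. The element $x$ is straight, $xKx^{-1}=K$, $x$ has minimal length
in $W_Kx$, and $u\in W_K$.
\end{theorem}
\begin{proof}
See~\cite[\S2]{HN}. The statement involves $\Omega$ only through its
action on $S$.
\end{proof}

\section{The affine Hecke algebra}\label{se:H}

Let $k$ be algebraically closed, and let $v$ be a $W$-invariant
function from the set of hyperplanes to $k^\times$. Write $v_s$ for
its value on the wall of $s\in S$. The algebra $H$ has a basis $T_w$,
$w\in W$, with
\[ T_wT_{w'}=T_{ww'}\quad\text{if }\ell(ww')=\ell(w)+\ell(w'),
\qquad (T_s-v_s)(T_s+v_s^{-1})=0. \]
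The $T_w$ with $w\in W_K$ span a subalgebra $H_K$. Modules are finite
dimensional, and $R(B)$ denotes the Grothendieck group of modules for
an algebra $B$.

\begin{definition}
The group $L(H)$ of \emph{compatible systems} consists of the elements
$(x_K)$ of $\prod_KR(H_K)$ that are fixed by $\Omega$, and such that
$x_{K'}$ restricts to $x_K$ whenever $K\subseteq K'$.
\end{definition}

We recall the Bernstein presentation~\cite[\S3]{Lu}. There is a
commutative subalgebra $k[X]\subseteq H$ with basis $\theta_x$, where
$\theta_x=T_x$ for dominant $x$. The $T_w$ with $w\in W_0$ form a
basis of $H$ as a right $k[X]$-module. For $\alpha\in\Delta$,
$s=s_\alpha$ and $f\in k[X]$ we have
\begin{equation}\label{eq:Bernstein}
fT_s-T_s\,s(f)=c_\alpha\,(f-s(f)),\qquad
c_\alpha=\frac{(v_s-v_s^{-1})+(v'_s-v_s'^{-1})\theta_{-\alpha}}
{1-\theta_{-2\alpha}},
\end{equation}
where $v'_s$ is the value of $v$ on
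$\langle x,\alpha^\vee\rangle=1$. The subalgebra $k[X]^{W_0}$ is
central, and $H$ is a finitely generated module over it.

For $I\subseteq\Delta$, the \emph{Levi subalgebra} $H^I$ is generated
by $k[X]$ and the $T_w$ with $w\in W_{0,I}$. It is the affine Hecke
algebra of $X\rtimes W_{0,I}$, with the restriction of $v$ as
parameters. The group $X/\bZ I$ is again torsion free. So
$\bT^I=\Hom(X/\bZ I,k^\times)$ is a torus, and $\chi\in\bT^I$ acts on
$H^I$ by $T_w\theta_x\mapsto\chi(x)T_w\theta_x$. This defines the
twists $\sigma_\chi$. We put $\bT=\bT^\varnothing$. If
$wI\subseteq\Delta$ then $w$ induces an isomorphism of based root data,
and so an isomorphism $w\colon H^I\to H^{wI}$.

Write $i_I$ and $r_I$ for induction and restriction between $H^I$ and
$H$. Every simple module is a quotient of a module induced from a
character of $k[X]$, so it has dimension at most $|W_0|$. Filtering
$H$ by double cosets in the Bruhat order gives the usual Mackey formula
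in Grothendieck groups:
\begin{equation}\label{eq:Mackey}
r_Ji_I=\sum_w i^J_{J\cap wI}\circ w\circ r^I_{I\cap w^{-1}J}.
\end{equation}
Here $w$ runs over the shortest representatives for
$W_{0,J}\backslash W_0/W_{0,I}$. The same formula holds for the
parabolic subalgebras of a finite Hecke algebra. The next lemma is the
combinatorial argument of Bernstein, Deligne and
Kazhdan~\cite[\S5]{BDK}. It applies to any finite Weyl group.

\begin{lemma}\label{le:BDK}
Let $U_I$, $I\subseteq\Delta$, be rational vector spaces with maps $i$,
$r$ and $w$ as above, such that the maps $i$ and $w$ are transitive
and compatible with each other. Assume that \eqref{eq:Mackey} holds,
and that $i_I=i_{wI}\circ w$ whenever $wI\subseteq\Delta$. Let
$\bar U_I$ be the quotient of $U_I$ by the elements induced from proper
subsets. Then $x\mapsto\sum_Ir_Ix$ is an isomorphism
\[ U_\Delta\to\Bigl(\bigoplus_I\bar U_I\Bigr)\Big/\langle y-wy\rangle
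=\bigoplus_{[I]}(\bar U_I)_{N_I}, \]
where the last sum is over the classes of associate subsets.
\end{lemma}
\begin{proof}
Filter $U_\Delta$ by $U^{\le d}=\sum_{|I|\le d}i_IU_I$, and let
$\tilde U_d$ be the part of the target with $|I|=d$. Induction gives a
surjection $\tilde U_d\to U^{\le d}/U^{\le d-1}$. Let $y\in U_I$ with
$|I|=d$. By~\eqref{eq:Mackey}, the image of $r_Ji_Iy$ in $\bar U_J$ is
zero if $|J|>d$, and is $\sum_{wI=J}wy$ if $|J|=d$. So our map respects
the filtrations. The composite
$\tilde U_d\to U^{\le d}/U^{\le d-1}\to\tilde U_d$ multiplies the
summand $[I]$ by the number of $w$ with $wI\subseteq\Delta$. Both maps
are therefore bijective.
\end{proof}

For a flat $A$, a choice of chamber makes $W_A$ a Coxeter group, and
$v$ defines its Hecke algebra $H_A$. Since $W_A$ permutes the chambers
regularly, different choices give canonically isomorphic algebras. So
each $g\in W$ induces an isomorphism $R(H_A)\to R(H_{gA})$, which is
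the identity for $g\in W_A$.

If $A\subseteq B$, we choose a chamber for which $W_B$ is standard in
$W_A$, and obtain a restriction map $R(H_A)\to R(H_B)$. It does not
depend on the chamber. Indeed, if $w\in W_A$ carries a set $I$ of
simple roots to another such set, then $T_wT_sT_w^{-1}=T_{wsw^{-1}}$
for the reflections $s$ of $I$. This also shows that
Lemma~\ref{le:BDK} applies to $H_A$, with $r_{wI}=w\circ r_I$. So
restriction gives an isomorphism
\begin{equation}\label{eq:finite}
R(H_A)_\bQ\cong\Bigl(\prod_{B\supseteq A}\bar R(H_B)\Bigr)^{W_A}.
\end{equation}

\begin{proposition}\label{pr:flats}
There is a natural isomorphism
$L(H)_\bQ\cong\bigl(\prod_A\bar R(H_A)\bigr)^W$, where the product is
over all flats.
\end{proposition}
\begin{proof}
Given $(x_K)\in L(H)$ and a facet $F=gF_K$ spanning the flat $A$, put
$x_F=gx_K\in R(H_A)$. This is well defined. If $F'$ is in the closure
of $F$, then $x_{F'}$ restricts to $x_F$. Two facets spanning $A$ are
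joined by a chain of such facets in which neighbours have a common
face. So $x_F$ depends only on $A$. Thus $L(H)$ is the group of
$W$-invariant systems $(x_A)$ that are compatible with restriction.
Under~\eqref{eq:finite} the restriction maps become coordinate
projections, and the result follows.
\end{proof}

\section{A large commutative subalgebra}\label{se:C}

In this section we examine the subalgebra $k[X]$ and its weights.

\begin{lemma}\label{le:centraliser}
Let $\lambda\in X$ be dominant, with stabiliser $W_{0,I}$. Then every
element of $H$ commuting with $\theta_\lambda$ lies in $H^I$. For each
$\mu\in W_0\lambda$, the element $T_\mu$ is conjugate to
$\theta_\lambda$ by a unit of $H$.
\end{lemma}
\begin{proof}
Suppose that $\sum_{w\in W_0}T_wf_w$ commutes with $\theta_\lambda$.
Let $w$ be maximal in the Bruhat order with $f_w\ne0$.
By~\eqref{eq:Bernstein} we have
$(\theta_{w^{-1}\lambda}-\theta_\lambda)f_w=0$, so $w\in W_{0,I}$.
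Everything below $w$ then lies in $W_{0,I}$ too.

If $t$ is a translation and $s$ is a simple reflection of $W_0$, then
$t$ and $t'=sts$ have the same length. If $\ell(st)>\ell(t)$ then
$T_sT_t=T_{t'}T_s$. Otherwise $T_t=T_sT_{st}$ and $T_{t'}=T_{st}T_s$.
In both cases $T_t$ and $T_{t'}$ are conjugate.
\end{proof}

Let $k'\supseteq k$ be an algebraically closed field. For
$t\in\Hom(X,k'^\times)$, let $\bar t$ be its composite with the map to
$k'^\times/k^\times$. This quotient is a rational vector space. So the
stabiliser of $\bar t$ in $W_0$ is a parabolic subgroup, and it
contains $s_\alpha$ exactly when $t(\alpha)\in k$. For a module $M$
over $H\otimes k'$, let $M_{\bar t}$ be the sum of the generalised
weight spaces for the weights lying over $\bar t$. The following is a
version of Lusztig's first reduction theorem~\cite[\S8]{Lu}.

\begin{lemma}\label{le:weights}
Suppose that every weight of $M$ lies over the orbit $W_0\bar t$, and
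that $\bar t$ has stabiliser $W_{0,I}$. Then $M_{\bar t}$ is an
$H^I$-submodule, and $M\cong i_I(M_{\bar t})$. If $wI\subseteq\Delta$,
then the $H^{wI}$-module $M_{w\bar t}$ is isomorphic to
$w(M_{\bar t})$.
\end{lemma}
\begin{proof}
By~\eqref{eq:Bernstein}, $T_s$ maps $M_{\bar u}$ into
$M_{\bar u}+M_{s\bar u}$, so $M_{\bar t}$ is an $H^I$-submodule. Put
$\varphi_s=T_s-c_\alpha$. Then $f\varphi_s=\varphi_s\,s(f)$, and
$\varphi_s^2=(v_s-c_\alpha)(v_s^{-1}+c_\alpha)$ is a non-zero rational
function of $\theta_\alpha$ over $k$. So if $s\bar u\ne\bar u$, then
$\varphi_s$ is defined on $M_{\bar u}$ and maps it bijectively onto
$M_{s\bar u}$. Hence $M_{\bar t}$ generates $M$, and
$\dim M=|W_0:W_{0,I}|\dim M_{\bar t}$. The natural map
$i_I(M_{\bar t})\to M$ is therefore bijective.

Let $\varphi_w$ be the product of the $\varphi_s$ along a reduced word
for $w$. It is the only element $T_w+\sum_{y<w}T_yf_y$, with the $f_y$
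rational, such that $\varphi_wf=w(f)\varphi_w$ for all $f$. Suppose
that $wI\subseteq\Delta$. It follows that
$\varphi_w\varphi_s=\varphi_{wsw^{-1}}\varphi_w$ for the reflections
$s$ of $I$, and so $\varphi_wh=w(h)\varphi_w$ for $h\in H^I$. Let $d$
be the product of the $1-\theta_{-2\beta}$, over the positive roots
$\beta$ with $w\beta$ negative. These roots lie outside $\bZ I$ and
are permuted by $W_{0,I}$. So $d$ is central in $H^I$, and the element
$\varphi_wd$ of $H$ gives the required isomorphism
$M_{\bar t}\to M_{w\bar t}$.
\end{proof}

\begin{definition}
A \emph{family} of $B$-modules is a vector bundle on a variety, with
$B$ acting by bundle endomorphisms. We write $D(B)$ for the quotient of
$R(B)$ by the differences of fibres in families over connected
varieties.
\end{definition}

\begin{proposition}\label{pr:families}
\begin{enumerate}
\item If $wI\subseteq\Delta$, then $i_I=i_{wI}\circ w$ on $R(H^I)$.
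\item The kernel of $R(H)\to D(H)$ is generated by the differences
$[i_I\sigma_\chi]-[i_I\sigma]$, with $I\subseteq\Delta$, $\sigma$ a
simple $H^I$-module, and $\chi\in\bT^I$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\chi$ be the generic point of $\bT^I$, and put
$M=i_I\sigma_\chi$. Then $\bar\chi$ has stabiliser $W_{0,I}$, and
$M_{\bar\chi}=\sigma_\chi$. Lemma~\ref{le:weights} gives
$M\cong i_{wI}(w(\sigma_\chi))$. So each element of $H$ has the same
characteristic polynomial on these two families over $\bT^I$. Now set
$\chi=1$ and use the Brauer--Nesbitt theorem.

(2) The differences lie in the kernel, because $\bT^I$ is connected.
For the converse, first let $M$ be a simple module over $H\otimes k'$.
Its weights lie in one orbit, so $M\cong i_I(M_{\bar t})$ for suitable
$t$ and $I$. The map $\bar t$ factors through the free group
$X/\bZ I$, so it lifts to some $\chi\in\bT^I(k')$. The twist of
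$M_{\bar t}$ by $\chi^{-1}$ is a simple module whose central character
is defined over $k$. It therefore comes from a simple $H^I$-module
$\sigma$, and $M\cong i_I\sigma_\chi$.

It is enough to consider a family over a smooth irreducible affine
curve $\Gamma$. After passing to a finite cover, the generic fibre has
composition factors $i_{I_j}((\sigma_j)_{\chi_j})$, with $\chi_j$
defined over $k(\Gamma)$. The eigenvalues of every $\theta_x$ are
integral over $k[\Gamma]$, so the $\chi_j$ are regular on $\Gamma$.
Comparing characteristic polynomials, the fibre at $\gamma\in\Gamma$
has class $\sum_j[i_{I_j}((\sigma_j)_{\chi_j(\gamma)})]$.
\end{proof}

Let $\Rep_d$ be the variety of algebra homomorphisms from $H$ to
$d\times d$ matrices.

\begin{corollary}\label{co:presentation}
The group $D(H)$ has a finite presentation. The generators are the
connected components of the $\Rep_d$ with $d\le|W_0|$. The relations
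are $[a]+[b]=[a\oplus b]$, for components whose two values of $d$ sum
to at most $|W_0|$.
\end{corollary}
\begin{proof}
The group $D'$ with this presentation maps to $D(H)$. Define
$R(H)\to D'$ by sending each simple module to its component. Any
module of dimension at most $|W_0|$ then goes to its component, since
it degenerates to the sum of its composition factors. The modules in
Proposition~\ref{pr:families}\,(2) have dimension at most $|W_0|$. So
we obtain an inverse map $D(H)\to D'$.
\end{proof}

\section{Traces for algebras finite over their centres}\label{se:traces}

In this section, $B$ is any $k$-algebra that is finitely generated as
a module over a finitely generated central subalgebra $Z$. We write
$\bar B=B/[B,B]$ for its cocentre.

\begin{lemma}\label{le:Krull}
Let $h\in B$ be a linear combination of idempotents. If $h$ has trace
zero on every module, then $h\in[B,B]$.
\end{lemma}
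\begin{proof}
Let $\mfm$ be a maximal ideal of $Z$. In the finite dimensional algebra
$B/\mfm^nB$, choose one primitive idempotent $e_M$ for each simple
module $M$. Modulo commutators, an idempotent $e$ is equal to
$\sum_M\tr(e,M)e_M$. So the class of $h$ lies in $\mfm^n\bar B$ for all
$\mfm$ and all $n$. Since $\bar B$ is a finitely generated $Z$-module,
Krull's intersection theorem shows that this class is zero.
\end{proof}

\begin{theorem}\label{th:PW}
Suppose that $k$ has characteristic $p>0$. For every homomorphism
$f\colon D(B)\to\bF_p$, there exists $h\in B$ such that
$\tr(h,M)=f(M)$ for all $B$-modules $M$.
\end{theorem}
\begin{proof}
It suffices to have the equality for simple modules. By Noetherian
induction, we may assume the theorem for all proper quotients of $B$.
A nilpotent ideal kills every simple module, so we may also assume
that $B$ is semiprime and non-zero. Let $C$ be its centre. By the
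theorems of Posner and Artin--Procesi~\cite[\S\S13.6--13.7]{MR}, there
is a non-zero $c\in C$ such that $C[c^{-1}]$ is a normal domain and
$B[c^{-1}]$ is Azumaya over it. By induction, there exists $h\in B$
with $\tr(h,M)=f(M)$ whenever $cM=0$.

Let $\tilde C$ be the integral closure in $C[c^{-1}]$ of the image of
$C$. It is finite over $C$, and the reduced trace is a $C$-linear map
$\tau\colon B\to\tilde C$. The simple modules not killed by $c$
correspond to the closed points $y$ of $\Spec\tilde C$ with
$c(y)\ne0$. An element $b$ has trace $\tau(b)(y)$ on the module at $y$.

Let $y$ and $y'$ be closed points of $\Spec\tilde C$, with
$c(y')\ne0$. Choose a map from a smooth irreducible affine curve
$\Gamma$ to $\Spec\tilde C$ whose image contains both. By Tsen's
theorem, $B\otimes_Ck(\Gamma)$ is a matrix algebra. A $B$-stable
$k[\Gamma]$-lattice in its simple module is a family over $\Gamma$, on
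which $b$ has trace $\tau(b)$. A fibre over $y'$ is the simple module
at $y'$, and $f$ is constant on the family. Taking $c(y)\ne0$, we see
that $f$ has a single value $a$ on the simple modules not killed by
$c$. If instead $c(y)=0$, then $c$ kills a fibre over $y$, and so
$\tau(h)(y)=a$.

Thus $g=a-\tau(h)$ lies in the radical of the ideal $c\tilde C$. The
reduced trace of an Azumaya algebra is surjective, so $\tau(cB)$
contains $c^n\tilde C$ for some $n$. Hence $g^{p^m}=\tau(cb)$ for some
$m$ and some $b\in B$. Put $h'=h^{p^m}+cb$, and recall that
$\tr(h^p,M)=\tr(h,M)^p$. If $cM=0$, then
$\tr(h',M)=f(M)^{p^m}=f(M)$. On the remaining simple modules, the trace
of $h'$ is
\begin{equation*}
\tau(h)^{p^m}+g^{p^m}=a^{p^m}=a.\qedhere
\end{equation*}
\end{proof}

\section{The cocentre of $H$}\label{se:cocentre}

\begin{theorem}\label{th:basis}
Let $w$ have minimal length in a conjugacy class $O$ of $W$. Then the
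image $T_O$ of $T_w$ in $\bar H$ depends only on $O$, and the $T_O$
form a basis of $\bar H$. The same holds for $W_K$ and $\bar H_K$.
\end{theorem}
\begin{proof}
For $H_K$, see~\cite[\S8.2]{GP}. For $H$, consider indeterminate
parameters. The $T_O$ are well defined and span the cocentre over
$\bZ[v_s^{\pm1}]$ by~\cite{HN}. They are linearly independent by the
basis theorem of~\cite{CH}. The cocentre commutes with change of base
ring, so the statement holds for every specialisation.
\end{proof}

Let $\mcP$ be the quotient of $\bigoplus_KK_0(H_K)$ obtained by
identifying a projective $H_K$-module with its induction to $H_{K'}$,
for $K\subseteq K'$, and with its conjugates under $\Omega$. Then
$\Hom(\mcP,\bZ)=L(H)$. Sending $H_Ke$ to the idempotent $e$ defines a
map $\mcP\otimes k\to\bar H$.

\begin{proposition}\label{pr:inject}
The map $\mcP\otimes k\to\bar H$ is injective.
\end{proposition}
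\begin{proof}
Let $\mcP'$ be the corresponding quotient of $\bigoplus_K\bar H_K$. By
Lemma~\ref{le:classes}\,(1) and Theorem~\ref{th:basis}, the maps
$\bar H_K\to\bar H_{K'}\to\bar H$ and the action of $\Omega$ all send
basis elements to basis elements. So Lemma~\ref{le:classes}\,(2) shows
that $\mcP'\to\bar H$ is injective.

Now $\bar H_K$ is the direct sum of $K_0(H_K)\otimes k$ and the space
of classes with trace zero on all $H_K$-modules. Both summands are
respected by the inclusions and by $\Omega$. So $\mcP\otimes k$ is a
direct summand of $\mcP'$.
\end{proof}

\begin{proposition}\label{pr:rigid}
Suppose that the trace of $h\in H$ is constant on every family over a
connected variety. Then there exists $h_0\in\sum_KH_K$ with the same
trace as $h$ on all modules.
\end{proposition}
\begin{proof}
Let $s\in S$. If $\ell(sws)=\ell(w)$, then $T_w$ and $T_{sws}$ are
conjugate. If $\ell(sws)<\ell(w)$, then $T_w=T_sT_{sws}T_s$ is a
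combination of shorter basis elements modulo $[H,H]$. By
Theorem~\ref{th:HN} and induction on length, we may therefore assume
that $h$ is a finite sum of terms $aT_x$. Here $a\in H_K$, and $K$ and
$x$ are as in that theorem. Note that $T_x$ normalises $H_K$.

Choose $m>0$ so that, in every term, $x^m$ is a translation
centralising $W_K$. Since $x$ is straight, $T_x^m=T_{x^m}$. This
element commutes with $H_K$, and $(aT_x)^m\in H_KT_{x^m}$. If $x^m=1$
then $x$ has length zero, and so $x=1$ because $\Omega$ is torsion
free. Let $h_0$ be the sum of these terms.

For any other term, let $\lambda\ne0$ be the dominant conjugate of
$x^m$, with stabiliser $W_{0,I(\lambda)}$. By
Lemma~\ref{le:centraliser}, the term is conjugate to an element
$z\in H^{I(\lambda)}$ such that
\begin{equation}\label{eq:z}
z^m=a'\theta_\lambda,\quad\text{where $a'$ is algebraic over $k$ and
commutes with $\theta_\lambda$.}
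\end{equation}
Let $z_\lambda$ be the sum of the elements $z$ belonging to $\lambda$.
Then $h\equiv h_0+\sum_\lambda z_\lambda$ modulo $[H,H]$. We discard
those $z_\lambda$ that have trace zero on all
$H^{I(\lambda)}$-modules, and claim that none remain.

Suppose otherwise. Fix a positive definite $W_0$-invariant form on $X$
with values in $m\bZ$, and choose a remaining $\lambda$ with
$(\lambda,\lambda)$ maximal. Put $I=I(\lambda)$ and
$\delta=(\lambda,\lambda)/m$. Choose an $H^I$-module $\sigma$ with
$\tr(z_\lambda,\sigma)\ne0$. For an indeterminate $u$, define $\chi$ by
$\chi(x)=u^{(\lambda,x)}$, and consider the family $M=i_I\sigma_\chi$
over $k[u,u^{-1}]$. We extend the degree in $u$ to the algebraic
closure of $k(u)$.

By~\eqref{eq:Mackey}, the eigenvalues of $\theta_\mu$ on $M$ have
degrees $(w\lambda,\mu)$, with $w\in W_0/W_{0,I}$. For a remaining
$\mu\ne\lambda$, these are all less than $m\delta$. So
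by~\eqref{eq:z}, $\tr(z_\mu,M)$ has degree less than $\delta$. For the
same reason, the trace of $z_\lambda$ on the $H^I$-module
$M/\sigma_\chi$ has degree less than $\delta$. On $\sigma_\chi$, the
eigenvalues of each term $z$ of $z_\lambda$ lie in $ku^\delta$, again
by~\eqref{eq:z}. Setting $u=1$ then shows that
$\tr(z_\lambda,\sigma_\chi)=\tr(z_\lambda,\sigma)u^\delta$. Finally,
the trace of $h_0$ on $M$ is constant. So $\tr(h,M)$ has degree
$\delta>0$, which contradicts the hypothesis.
\end{proof}

\section{$H$-modules}\label{se:modules}

The rank of an idempotent is constant on a connected family, so
restriction defines a map $D(H)\to L(H)$. Together with
Proposition~\ref{pr:families}\,(2), the next theorem gives parts (1)
and (2) of Theorem~\ref{th:main}.

\begin{theorem}\label{th:DL}
The map $D(H)\to L(H)$ becomes an isomorphism after tensoring with
$\bQ$. In characteristic $p>0$, it does so after tensoring with
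$\bZ_{(p)}$.
\end{theorem}
\begin{proof}
Suppose first that $k$ has characteristic $p$. Taking ranks of
idempotents gives a map
\[ \mcP/p\mcP\to\Hom(D(H),\bF_p). \]
It is injective by Lemma~\ref{le:Krull} and
Proposition~\ref{pr:inject}. To see that it is surjective, let $f$ be
in the target. By Theorem~\ref{th:PW} and Proposition~\ref{pr:rigid},
$f$ is the trace of an element of $\sum_KH_K$. The trace of an element
of $H_K$ is a $k$-linear combination of traces of idempotents in
$H_K$. Applying an $\bF_p$-linear projection $k\to\bF_p$ to the
coefficients, we see that $f$ is in the image.

All the groups here are finitely generated, by
Corollary~\ref{co:presentation}. So on dualising, the composite
\[ D(H)/pD(H)\to L(H)/pL(H)\to\Hom(\mcP,\bF_p) \]
is bijective. The second map is injective, so the first is bijective.
Since $L(H)$ is free, Nakayama's lemma gives the result.

Now suppose that $k$ has characteristic zero. Choose a finitely
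generated subring $\mcO\subseteq k$ containing the $v_s^{\pm1}$. We
take it large enough that the components of the $\Rep_d$ with
$d\le|W_0|$ are defined over it, as are the radical and a Wedderburn
decomposition of each $H_K$. After inverting a non-zero element of
$\mcO$, passage to a geometric fibre over a closed point preserves the
simple $H_K$-modules and the sets of connected
components~\cite[\S9.7]{EGA}. It also preserves the direct sum
operation on components, and the ranks of idempotents. By
Corollary~\ref{co:presentation}, it therefore preserves the map
$D(H)\to L(H)$. The residue field has prime characteristic, so the
first case applies.
\end{proof}

Induction and restriction carry families to families. So by
Proposition~\ref{pr:families}\,(1), Lemma~\ref{le:BDK} applies both to
the $R(H^I)_\bQ$ and to the $D(H^I)_\bQ$. It gives
\begin{equation}\label{eq:decomp}
R(H)_\bQ\cong\bigoplus_{[I]}\bar R(H^I)_{N_I},\qquad
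D(H)_\bQ\cong\bigoplus_{[I]}\bar D(H^I)_{N_I}.
\end{equation}
By Proposition~\ref{pr:families}\,(2), $\bar D(H^I)$ is the space of
coinvariants $\bar R(H^I)_{\bT^I}$. Define
\[ \mcE_I=\Bigl(\prod_{V_A=V^I}\bar R(H_A)\Bigr)^{X\rtimes W_{0,I}}. \]
The flats in this product are the minimal flats for
$X\rtimes W_{0,I}$, so $\mcE_I$ depends only on $H^I$.

\begin{proposition}\label{pr:elliptic}
Let $G$ be a finite group of automorphisms of the based root datum
that preserve $v$. Then $\bar D(H)\cong\mcE_\Delta$ as $\bQ G$-modules.
In particular, $\bar D(H^I)\cong\mcE_I$ as $\bQ N_I$-modules.
\end{proposition}
\begin{proof}
We use induction on $|\Delta|$. The stabiliser of $V^I$ in $W$ is
$(X\rtimes W_{0,I})\rtimes N_I$. Sorting the flats by their directions,
Proposition~\ref{pr:flats} gives
$L(H)_\bQ\cong\bigoplus_{[I]}\mcE_I^{N_I}$. So Theorem~\ref{th:DL}
and~\eqref{eq:decomp} give an isomorphism of finite dimensional
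$\bQ G$-modules
\[ \bigoplus_{[I]}\bar D(H^I)_{N_I}\cong\bigoplus_{[I]}\mcE_I^{N_I}. \]
On both sides $G$ permutes the summands. The stabiliser of $[I]$ acts
through the finite group $\{g\in W_0\rtimes G\mid gI=I\}$, which
consists of automorphisms of the based root datum of $H^I$. By
induction, the sums over $I\ne\Delta$ are isomorphic $\bQ G$-modules.
We may cancel them, by Maschke's theorem.
\end{proof}

If $X=\bZ\Phi$ then $\bT^\Delta$ is trivial, so $\bar D(H)=\bar R(H)$.
The minimal flats are points, and their orbits correspond to the
maximal $K$. This proves Theorem~\ref{th:main}\,(3).

\begin{proof}[Proof of Theorem~\ref{th:count}]
Let $k$ be the algebraic closure of $\bF_Q$, and let $\Fr$ be the
Frobenius automorphism. A finite field has trivial Brauer group, so we
must count the simple modules over $k$ that are fixed by $\Fr$.

The space $\bar R(H^I)$ is graded by the set $\bT/W_{0,I}$ of central
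characters, with finite dimensional pieces. For $n\in N_I$, the
operator $\phi=n\Fr$ permutes the pieces and fixes only finitely many
of them. We define its trace to be the sum of its traces on the fixed
pieces. The first isomorphism in~\eqref{eq:decomp} commutes with $\Fr$
and respects the grading by $\bT/W_0$. So the number we want is
\begin{equation}\label{eq:sum}
\sum_{[I]}\frac1{|N_I|}\sum_{n\in N_I}\tr(n\Fr,\bar R(H^I)).
\end{equation}

Fix $I$ and $n$, and put $U=\bar R(H^I)$. The torus $\bT^I$ acts on
$\bT/W_{0,I}$ with finite stabilisers, and $\phi$ acts on $\bT^I$ as a
Frobenius endomorphism. By Lang's theorem, each $\phi$-stable orbit
contains a fixed point $y$. Let $\mu$ be the stabiliser of $y$. The
other fixed points in the orbit are the $ty$ with
$t^{-1}\phi(t)\in\mu$, and
\[ \tr(\phi,U_{ty})=\tr(t^{-1}\phi(t)\cdot\phi,U_y). \]
Each element of $\mu$ equals $t^{-1}\phi(t)$ for exactly
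$|(\bT^I)^\phi|$ values of $t$, and each point of the orbit equals
$ty$ for exactly $|\mu|$ values of $t$. So the orbit contributes
$|(\bT^I)^\phi|$ times the trace of $\phi$ on the coinvariants
$(U_y)_\mu$. We have $|(\bT^I)^\phi|=\det(Q-n,V^I)$, and summing over
the orbits gives
\[ \tr(n\Fr,\bar R(H^I))=\det(Q-n,V^I)\,\tr(n\Fr,\bar D(H^I)). \]

The finite parabolic subalgebras of $H^I$ are among the $H_A$, so they
are split over $\bF_Q$. By Theorem~\ref{th:DL} for $H^I$, it follows
that $\Fr$ acts trivially on $\bar D(H^I)$. By
Proposition~\ref{pr:elliptic}, the last trace is therefore
$\tr(n,\mcE_I)$. Expanding the determinant, \eqref{eq:sum} becomes
\[ \sum_{[I]}\sum_j(-1)^j
\dim(\mcE_I\otimes\Lambda^jV^I)^{N_I}\,Q^{\dim V^I-j}. \]
It remains to split $\mcE_I$ according to the orbits of
$(X\rtimes W_{0,I})\rtimes N_I$ on the flats with $V_A=V^I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
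There are decomposition maps $R(\bC W_A)\to R(H_A)$, and they commute
with induction and with the action of $W$~\cite[Chapter~7]{GP}.

(1) These maps are isomorphisms, by Tits's deformation theorem. So
$\bar R(H_A)\otimes\bC$ is the space of class functions on the elements
of $W_A$ whose fixed set is exactly $A$. Every element $u\in W$ of
finite order occurs in this way for exactly one $A$. Writing $V^u$ for
$V_A$, we obtain
\[ P_H(Q)=\sum_u\sum_j(-1)^j
\dim(\Lambda^jV^u)^{C_W(u)}\,Q^{\dim V^u-j}, \]
summed over the conjugacy classes of elements of finite order.

The extended quotient is $\coprod_w\bT^w/C_{W_0}(w)$, with $w$ running
over the classes of $W_0$. Suppose that $Q\equiv1$ modulo $|W_0|$. The
component group of $\bT^w$ is dual to the torsion subgroup of
$X/(1-w)X$, and this subgroup indexes the $X$-classes of elements of
finite order lying over $w$. An element $z\in C_{W_0}(w)$ has the same
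number of fixed points on a finite abelian group as on its dual. Each
fixed component has $\det(Q-z,V^w)$ points fixed by $z\Fr$. Averaging
over $z$ gives the displayed polynomial.

(2) The characteristic is good for every $W_A$. So the decomposition
map is rationally surjective, with the same kernel as for the complex
Hecke algebra at a primitive $e$th root of unity; see~\cite{GR}
and~\cite[\S3.6]{GJ}. Hence the $N(A)$-module $\bar R(H_A)$ depends
only on $e$.
\end{proof}

\section{Example: The case $\tilde A_{n-1}$}

Take equal parameters $v_s^2=q$, in any characteristic, and define $e$
as in Corollary~\ref{co:main}. The simple modules for the Hecke algebra
of $\sym m$ are indexed by the $e$-regular partitions of $m$~\cite{GJ}.
These are as numerous as the partitions with no part divisible by $e$.
By~\eqref{eq:finite} and induction, $\bar R$ for this algebra is zero
if $e$ divides $m$, and is one dimensional otherwise.

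For $GL_n$, the orbits of flats correspond to the partitions $\lambda$
of $n$. Suppose that $\lambda$ has $m_i$ parts equal to $i$. Then
$N(A)$ acts on $V_A$ as $\prod_i\sym{m_i}$, permuting coordinates. If
no part is divisible by $e$, the orbit contributes
\[ c_\lambda(Q)=\prod_{m_i>0}(Q^{m_i}-Q^{m_i-1}), \]
and otherwise it contributes zero. So the generating function in $n$
for the number of absolutely simple modules is
\[ \prod_{e\nmid i}\frac{1-x^i}{1-Qx^i}. \]
This agrees with the known classification by aperiodic
multisegments~\cite{AM,Vi}.

For the Coxeter group of type $\tilde A_{n-1}$, there are
$\gcd(\lambda)$ orbits of flats of type $\lambda$, and $V_A$ loses a
trivial summand. Thus
\[ P_H(Q)=\frac1{Q-1}\sum_\lambda\gcd(\lambda)\,c_\lambda(Q), \]
summed over the partitions of $n$ with no part divisible by $e$.

For $n=2$ this is $Q+2$ if $q\ne-1$, and $Q$ if $q=-1$. In the second
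case the elements $T_s-v_s$ square to zero, and $H$ is the nilCoxeter
algebra of type $\tilde A_1$. The count matches the list of Benson and
Lim~\cite[\S8]{BL}, which has the trivial module and one two
dimensional module for each non-zero scalar.

\section{Example: The case $\tilde G_2$}

Let $s_0s_1$ have order three and $s_1s_2$ have order six. We allow any
characteristic, and independent parameters $v_0=v_1$ and $v_2$. Put
$\varepsilon_i=0$ if $v_i^2=-1$, and $\varepsilon_i=1$ otherwise. Let
$a$ and $g$ be the numbers of simple modules for the parabolic
subalgebras of types $A_2$ and $G_2$.

The plane contributes $Q^2$. There are two orbits of lines. Each line
is reversed by an element of its stabiliser, so together they
contribute $(\varepsilon_1+\varepsilon_2)Q$. The three orbits of points
have types $A_1\times A_1$, $A_2$ and $G_2$. By~\eqref{eq:finite}, they
contribute $\varepsilon_1\varepsilon_2$, $a-1-\varepsilon_1$ and
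$g-1-\varepsilon_1-\varepsilon_2$. Hence
\[ P_H(Q)=Q^2+(\varepsilon_1+\varepsilon_2)Q+a+g
+\varepsilon_1\varepsilon_2-2\varepsilon_1-\varepsilon_2-2. \]
For equal parameters in characteristic at least five, the values are as
follows.
\[ \begin{array}{|c|cc|l|}
\hline
e&a&g&P_H(Q)\\ \hline
2&2&3&Q^2+3\\
3&2&5&Q^2+2Q+3\\
6&3&5&Q^2+2Q+4\\
\text{other}&3&6&Q^2+2Q+5\\ \hline
\end{array} \]
For the group algebra in characteristic two, we have $e=2$ but
$a=g=2$, and so $P_H(Q)=Q^2+2$. This shows that
Corollary~\ref{co:main}\,(2) needs the hypothesis of good
characteristic.

\begin{thebibliography}{99}

\bibitem{Ab} N.~Abe, \emph{Modulo $p$ parabolic induction of
pro-$p$-Iwahori Hecke algebra}, J. Reine Angew. Math. \textbf{749}
(2019), 1--64.

\bibitem{AM} S.~Ariki and A.~Mathas, \emph{The number of simple modules
of the Hecke algebras of type $G(r,1,n)$}, Math. Z. \textbf{233}
(2000), 601--623.

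\bibitem{ABP} A.-M. Aubert, P.~Baum, and R.~Plymen, \emph{Geometric
structure in the representation theory of $p$-adic groups}, C. R. Math.
Acad. Sci. Paris \textbf{345} (2007), 573--578.

\bibitem{BL} D.~J. Benson and K.~J. Lim, \emph{Simple modules for affine
nilCoxeter algebras}, arXiv:2607.24247.

\bibitem{BDK} J.~Bernstein, P.~Deligne, and D.~Kazhdan, \emph{Trace
Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math.
\textbf{47} (1986), 180--192.

\bibitem{CH} D.~Ciubotaru and X.~He, \emph{Cocenters and representations
of affine Hecke algebras}, J. Eur. Math. Soc. \textbf{19} (2017),
3143--3177.

\bibitem{GJ} M.~Geck and N.~Jacon, \emph{Representations of Hecke
algebras at roots of unity}, Springer, 2011.

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter
groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{GR} M.~Geck and R.~Rouquier, \emph{Centers and simple modules
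for Iwahori--Hecke algebras}, Finite reductive groups (Luminy, 1994),
Progr. Math., vol.~141, Birkh\"auser, 1997, pp.~251--272.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28}
(1966).

\bibitem{HN} X.~He and S.~Nie, \emph{Minimal length elements of extended
affine Weyl groups}, Compos. Math. \textbf{150} (2014), 1903--1927.

\bibitem{Ka} S.~Kato, \emph{An exotic Deligne--Langlands correspondence
for symplectic groups}, Duke Math. J. \textbf{148} (2009), 305--371.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Proof of the
Deligne--Langlands conjecture for Hecke algebras}, Invent. Math.
\textbf{87} (1987), 153--215.

\bibitem{Lu} G.~Lusztig, \emph{Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative
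Noetherian rings}, Graduate Studies in Mathematics, vol.~30, Amer.
Math. Soc., 2001.

\bibitem{So} M.~Solleveld, \emph{On the classification of irreducible
representations of affine Hecke algebras with unequal parameters},
Represent. Theory \textbf{16} (2012), 1--87.

\bibitem{VV} M.~Varagnolo and E.~Vasserot, \emph{Canonical bases and
affine Hecke algebras of type $B$}, Invent. Math. \textbf{183} (2011),
593--693.

\bibitem{Vi} M.-F. Vign\'eras, \emph{Induced $R$-representations of
$p$-adic reductive groups}, Selecta Math. \textbf{4} (1998), 549--623.

\bibitem{Xi} N.~Xi, \emph{Representations of affine Hecke algebras and
based rings of affine Weyl groups}, J. Amer. Math. Soc. \textbf{20}
(2007), 211--217.

\end{thebibliography}

\end{document}
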